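\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\begin{document}

\begin{center}
{\Large\bf Classification of Markov processes with no positive jumps}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We extend Feller's classification of one-dimensional diffusions to all irreducible Hunt processes with no positive jumps on an open interval. Every such process has a generator of the form $\frac{d}{dm}(\frac{d}{ds}+K)$, where $K$ is a Volterra operator built from a jump measure $J$. We determine which triples $(s,J,m)$ occur, and we prove that the triple and the process determine each other. The scale function is the unique solution of a Volterra equation, and it agrees with an explicit variational quantity up to a factor $4$.
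\end{abstract}

\section{Introduction}\label{Intro}

Two families of Markov processes with no positive jumps are completely understood. A regular diffusion without killing has the generator $\frac{d}{dm}\frac{d}{ds}$, and the scale $s$ and the speed measure $m$ can be prescribed freely (Feller \cite{Fel}, It\^o--McKean \cite{IM}). A spectrally negative L\'evy process is described by the L\'evy--Khintchine formula for its Laplace exponent $\Psi$. For both families there are a function $W$ and a measure $m$ such that, for $b<x<a$,
\begin{align}
\bP_x(T^+_a<T^-_b)&=\frac{W(x,b)}{W(a,b)},\label{exit}\\
\bE_x\Big[\int_0^{T^+_a\wedge T^-_b}\varphi(X_t)dt\Big]&=\int_{(b,a)}G_{b,a}(x,y)\varphi(y)m(dy),\label{green}
\end{align}
where $T^+_a$ and $T^-_b$ are the passage times above $a$ and below $b$, and
\begin{align*}
G_{b,a}(x,y)=\frac{W(x,b)}{W(a,b)}W(a,y)-W(x,y).
\end{align*}
The scale function $W$ can be computed from the parameters. It is $(s(x)-s(y))^+$ in the first case. In the second it is the function of $x-y$ with Laplace transform $1/\Psi$ (see \cite[Chapter 8]{Kyp}).

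Noba \cite{Nob1} proved \eqref{exit} and \eqref{green} for general standard processes with no positive jumps, and Noba--Yamato \cite{NY} showed that the $q$-scale functions are recovered from $W$ and $m$. In this theory $W$ is defined through the excursion measures of a process which is already given. The theory does not say which processes exist, which parameters describe them, or how to find $W$ from the parameters. The last question has been answered for several transforms of L\'evy processes, by Kyprianou--Loeffen \cite{KL}, Czarna--P\'erez--Rolski--Yamazaki \cite{CPRY} and Noba \cite{Nob2}. For discrete state spaces see Choi--Patie \cite{CP}. The classical representation theorems for generators need extra structure. Courr\`ege \cite{Cou} assumes that the domain contains the smooth test functions, Sato \cite{Sat} and Langer--Schenk \cite{LS} start from the domain of a given diffusion operator, and the Beurling--Deny formula \cite{FOT} assumes symmetry.

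In this paper we answer the three questions with no assumption of smoothness, symmetry or duality. The canonical form of the generator is
\begin{align}
\frac{d}{dm}\Big(1_C\frac{df}{ds}+Kf\Big),\qquad
Kf(x)=\int_{\{v<x\le u\}}(f(x)-f(v))\,J(du,dv).\label{canon}
\end{align}
Here $J(du,dv)$ is the intensity of jumps from $u$ down to $v$, and $s$ is a measure on the set $C$ where the process has a Brownian component. There is no drift parameter, because every jump from $u$ to $v$ is balanced by a continuous climb from $v$ to $u$. Theorem \ref{Main} gives a one-to-one correspondence between the processes and the equivalence classes of an explicit set of triples $(s,J,m)$. The function $f=W(\cdot,b)$ is the solution of $1_C\frac{df}{ds}+Kf=1$ to the right of $b$, and
\begin{align}
\tfrac14R(b,a)\le W(a,b)\le R(b,a),\label{bound}
\end{align}
where $R$ is an effective resistance defined directly from $s$ and $J$. This is a counterpart, for arbitrary coefficients, of the estimate $W(x)\asymp1/(x\Psi(1/x))$ for L\'evy processes which do not drift to $-\infty$ (see \cite{Ber}).

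Some of the ideas have known relatives. The balance behind \eqref{canon} is a continuous version of the cycle decomposition of a Markov chain \cite{Kal}. Capacities of non-reversible chains are compared with those of their symmetrizations in \cite{GL}, where one direction uses a sector condition. Our operators need not be sectorial. What replaces this is that the sector inequality always holds on the cone of monotone functions, with constant $2$. Our condition on $C$ and $s$ plays the role of Hamza's closability condition \cite[Section 3.1]{FOT}. The set $C$ can be nowhere dense, which is akin to the existence of regular Dirichlet subspaces for symmetric stable processes \cite{QYZ}.

The paper is arranged as follows. Section \ref{Pre} fixes the notation and Section \ref{Res} states the classification. In Section \ref{Eq} we solve the equation for the scale function. In Section \ref{Nec} we obtain a triple from a process, in Section \ref{Suf} we construct a process from a triple, and in Section \ref{Uni} we prove that the triple is unique. Appendix \ref{Ex} contains examples.

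\section{Preliminary}\label{Pre}

Let $\bT=(b_0,a_0)$ be an open interval, bounded or not. The letters $a,b,x,y,z$ denote points of $\bT$ unless we say otherwise. Let $(X,\bP_x)$ be a Hunt process on $\bT$ with lifetime $\zeta$, whose cemetery $\partial$ is the point at infinity (see \cite{BG}). We assume that $X_t\le X_{t-}$ for $0<t<\zeta$. In inequalities and in arguments of functions we read $\partial$ as $b_0$, so that killing is a jump to $b_0$. We put
\begin{align*}
T^+_x=\inf\{t\ge0:X_t\ge x\},\quad T^-_x=\inf\{t\ge0:X_t\le x\},\quad\tau_{b,a}=T^-_b\wedge T^+_a.
\end{align*}
For $b<y<x$, let $\rho(b,y,x)$ be the $\bP_x$-probability that $X$ enters $(b,y]$ and then returns to $x$, both before $T^-_b$. We write $\cX$ for the class of such processes which satisfy:
\begin{itemize}
\item[(A1)] $\bP_x(T^+_a<\infty)>0$ for $x<a$.
\item[(A2)] $\rho(b,y,x)<1$ for $b<y<x$.
\end{itemize}
Both conditions hold if every point can be reached from every other, as is assumed in \cite{Nob1}. Indeed, $\rho(b,y,x)=1$ would give infinitely many i.i.d.\ cycles before $T^-_b$, and hence $T_b^-=\infty$ a.s. We do not assume that there is a reference measure.

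By quasi-left-continuity we have, almost surely,
\begin{align}
T^-_{y+\eps}\uparrow T^-_y,\qquad T^+_{y-\eps}\uparrow T^+_y\qquad(\eps\downarrow0).\label{qlc}
\end{align}
It also follows that if $0<t\le T^-_y$ and $X_{t-}\in(b_0,y]$, then $t=T^-_y$ and $X$ does not jump at $t$. The same is true of $T^+_y$ and $[y,a_0)$.

We call $(W,m)$ a \emph{scale pair} of $X$ if $W(x,y)>0$ for $x>y$, $W(x,y)=0$ for $b_0\le x\le y$, $m$ is a Radon measure on $\bT$, and \eqref{exit} and \eqref{green} hold for all $b<x<a$ and Borel $\varphi\ge0$. A scale pair determines the law of $X$, because a bounded potential kernel determines its resolvent and $\tau_{b,a}\uparrow\zeta$ as $(b,a)\uparrow\bT$.

We now introduce the analytic data. Let $s$ be a $\sigma$-finite measure without atoms on a Borel set $C\subset\bT$. We regard $C$, which may be empty, as part of the datum $s$. Let $J$ be a $\sigma$-finite measure on $\{(u,v):b_0\le v<u\le a_0\}$. We use abbreviations such as $J(v<z<u)$ for the measure of the set of pairs with $v<z<u$.

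Let $\cM$ be the set of bounded non-decreasing functions on $[b_0,a_0]$ which vanish near $b_0$. We write $d^cf$ for the non-atomic part of the measure $df$, and
\begin{align*}
f^a=f(\cdot\wedge a),\qquad f^{b,a}=f^a-f^b.
\end{align*}
We define $Kf$ by \eqref{canon}. If $d^cf\ll s$ on $C$, we put $Df=d^cf/ds$ on $C$ and $Df=0$ off $C$, and we put $Q(f)=\int_C(Df)^2ds$. Otherwise $Q(f)=\infty$. On $(b_0,a]$ the functions $Df$ and $Kf$ depend only on $f^a$, so they also make sense for unbounded $f$. We extend $D$ and $K$ to differences by linearity. The \emph{energy} of $f$ is
\begin{align*}
\cE(f)=Q(f)+N(f),\qquad N(f)=\frac12\int(f(u)-f(v))^2J(du,dv).
\end{align*}
Let $\cF(b,a)$ be the set of continuous $g\in\cM$ with $g=g^{b,a}$ and $\cE(g)<\infty$, and let $\cF$ be the union of these sets. A property holds \emph{quasi-everywhere} (q.e.) if it holds $dg$-a.e.\ for every $g\in\cF$. The \emph{resistance} of $(b,a)$ is
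\begin{align*}
R(b,a)=\sup\{g(a)^2/\cE(g):g\in\cF(b,a),\ g\ne0\},
\end{align*}
with $\sup\emptyset=0$. It increases with the interval, and we put
\begin{align*}
R(z+)=\inf_{a>z}R(z,a),\quad R(z-)=\inf_{b<z}R(b,z),\quad R(a_0-)=\inf_b\sup_{a>b}R(b,a).
\end{align*}
It is clear from the definition that
\begin{align}
J(v\le b,\ u\ge a)\le2/R(b,a).\label{Jfin}
\end{align}

For $f\in\cM$ and $g\in\cF$ with $\cE(f)<\infty$, we put $A(f,g)=\int(Df+Kf)dg$. Fubini's theorem gives, for continuous $g\in\cM$,
\begin{align}
\int Kf\,dg=\int J(du,dv)\int_v^u(f(x)-f(v))dg(x).\label{fub}
\end{align}
The right side is at most $2\sqrt{N(f)N(g)}$, and it equals $N(g)$ if $f=g$. Therefore
\begin{align}
A(g,g)=\cE(g),\qquad A(f,g)\le\sqrt{Q(f)Q(g)}+2\sqrt{N(f)N(g)}\le2\sqrt{\cE(f)\cE(g)}.\label{sector}
\end{align}
In particular $Kf<\infty$ q.e. If $g\in\cF$ and $B$ is a Borel set, the distribution function of $1_Bdg$ is again in $\cF$. So for bounded Borel $k$, we have $Df+Kf=k$ q.e.\ on $(b,a)$ if and only if $A(f,g)=\int k\,dg$ for all $g\in\cF(b,a)$.

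Let $h\in\cM$ be continuous with $N(h)<\infty$, and let $\pi=\{x_i\}$ be a partition of a compact interval with mesh $|\pi|$. Then
\begin{align}
\sum_iN(h^{x_{i-1},x_i})\le N(h),\qquad\lim_{|\pi|\to0}\sum_iN(h^{x_{i-1},x_i})=0,\label{mesh}
\end{align}
where the limit follows from uniform continuity and dominated convergence.

\begin{Lem}\label{MP}
Let $f\in\cM$ be continuous and let $k\ge0$ be non-decreasing. If $Kf\le k$ holds $df$-a.e., then it holds everywhere.
\end{Lem}
\begin{proof}
If $f(x)=0$, then $Kf(x)=0$. Otherwise let $z$ be the smallest point with $f(z)=f(x)$. Then $Kf(x)\le Kf(z)$. Every interval $(z-\eps,z)$ is charged by $df$, so there are $z_n\uparrow z$ with $Kf(z_n)\le k(z_n)\le k(x)$. Fatou's lemma gives $Kf(z)\le k(x)$.
\end{proof}

\section{The classification}\label{Res}

\begin{Def}
Let $m$ be a Radon measure on $\bT$ with full support. The triple $(s,J,m)$ is \emph{admissible} if the following conditions hold.
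\begin{itemize}
\item[(S1)] $C$ is a countable union of sets of finite $s$-measure of the form $\{x\in I:Kh(x)<1\}$, where $I$ is an open interval and $h\in\cM$ is continuous with $N(h)<\infty$.
\item[(S2)] $0<R(b,a)<\infty$ for all $b<a$.
\item[(S3)] If $R(z+)>0$, then $R(z-)>0$, $J(u=z)=0$ and $m(\{z\})=0$.
\end{itemize}
An admissible triple is \emph{normalized} if, in addition,
\begin{itemize}
\item[(S4)] $R(a_0-)>0$ and $J(u=a_0,\ v>b_0)=0$.
\end{itemize}
We put $\ell(z)=1/J(v\le z<u)$ if $R(z+)>0$, and $\ell(z)=0$ otherwise.
\end{Def}

Condition (S1) holds with $h=0$ when $C$ is open and $s$ is a Radon measure on $C$. In general it asks for the same properties in the fine topology of the kernel $K$. Condition (S3) concerns only the points where the scale function starts with a jump, as it does for L\'evy processes of bounded variation.

\begin{Thm}\label{Main}
\begin{itemize}
\item[(i)] Let $(s,J,m)$ be admissible. For each $b$ there is a unique non-decreasing function $f=W(\cdot,b)$ which vanishes on $[b_0,b]$, is continuous on $(b,a_0)$, has $\cE(f^a)<\infty$ for all $a$, and satisfies
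\begin{align}
Df+Kf=1\quad\text{q.e.\ on }(b,a_0),\qquad f(b+)=\ell(b).\label{volt}
\end{align}
The estimate \eqref{bound} holds. There is a process in $\cX$, unique in law, which has the scale pair $(W,m)$.
\item[(ii)] Every process in $\cX$ is obtained in this way from a normalized triple.
\item[(iii)] Two normalized triples give the same process if and only if there is $c>0$ such that $m'=cm$, $J'=cJ$, and $\cE'(g)=c\,\cE(g)$ for all continuous $g\in\cM$ which are constant near $a_0$.
\end{itemize}
\end{Thm}

The next statement gives the meaning of the triple and of \eqref{canon}. For bounded Borel $\varphi\ge0$ with compact support in $\bT$, we put
\begin{align*}
F_\varphi(x)=\int W(x,y)\varphi(y)m(dy),\qquad k_\varphi(x)=\int_{(b_0,x)}\varphi\,dm.
\end{align*}

\begin{Thm}\label{Meaning}
Let $X$ correspond to a normalized triple $(s,J,m)$. Let $F=F_\varphi$, $\tau=\tau_{b,a}$ and $x\in(b,a)$. Then $DF+KF=k_\varphi$ q.e., and $F(X_{t\wedge\tau})-\int_0^{t\wedge\tau}\varphi(X_r)dr$ is a martingale. For Borel $\psi\ge0$ we have
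\begin{align}
\bE_x\Big[\sum_{t\le\tau,\ X_t\ne X_{t-}}\psi(X_{t-},X_t)\Big]&=\int_{\{b<u<a\}}G_{b,a}(x,u)\psi(u,v)J(du,dv),\label{jump}\\
\bE_x\Big[\int_0^\tau\psi(X_t)\,d[F(X)]^c_t\Big]&=2\int_{C\cap(b,a)}G_{b,a}(x,y)\psi(y)DF(y)^2s(dy),\label{qv}
\end{align}
where $[\,\cdot\,]^c$ is the continuous part of the quadratic variation.
\end{Thm}

By \eqref{bound}, admissible triples with comparable energies have comparable scale functions. Theorem \ref{Main} also produces processes from jump measures with no regularity.

\begin{Cor}\label{Rough}
Suppose that $J(v<z<u)=\infty$ for all $z$, and that $\int((u\wedge a-v\vee b)^+)^2J(du,dv)<\infty$ for all $b<a$. Then $C=\emptyset$, $J$ and any Radon measure $m$ with full support form an admissible triple.
\end{Cor}
\begin{proof}
The function $(x\wedge a-b)^+$ shows that $R(b,a)>0$. By \eqref{Jfin}, $R(z-\eps,z+\eps)\to0$ as $\eps\downarrow0$, so (S3) is void. By the Cauchy--Schwarz inequality and \eqref{mesh}, $R$ is subadditive over partitions. Hence it is finite by compactness.
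\end{proof}

For example, on $\bR$ we may take $J=j(u,v)(u-v)^{-1-\alpha(u,v)}1_{\{u-v<1\}}du\,dv$, where $j$ and $\alpha$ are merely measurable, $j$ lies between two positive constants, and $1\le\alpha\le2-\eps$.

\begin{Rem}
The state space is open, so our processes die when they reach an end point. We do not classify boundary conditions at $b_0$ and $a_0$. The Hunt property excludes killing inside $\bT$ at a predictable time, which a standard process may have.
\end{Rem}

\section{The equation for the scale function}\label{Eq}

Let $\cB_M(b,a)$ be the set of $f\in\cM$ which are pointwise limits of sequences in $\{g\in\cF(b,a):\cE(g)\le M\}$. Such functions may have jumps. They satisfy
\begin{align}
(f(y)-f(x))^2\le MR(x,y),\qquad x<y.\label{incr}
\end{align}

\begin{Lem}\label{Closed}
Assume (S1). Let $f_n\in\cB_M(b,a)$ converge pointwise to $f\in\cM$. Then $f\in\cB_M(b,a)$, $\cE(f)\le M$, $Df_n\to Df$ weakly in $L^2(s)$, and $A(f_n,g)\to A(f,g)$ for all $g\in\cF$.
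\end{Lem}
\begin{proof}
$i)$ Suppose first that $f_n\in\cF(b,a)$ and $\cE(f_n)\le M$. Pass to a subsequence along which $Df_n$ has a weak limit $\psi$. Let $O=\{x\in I:Kh(x)<1\}$ be one of the sets in (S1). We show that $d^cf=\psi s$ on $O$. Since $1_O\in L^2(s)$, we have $\int_{O\cap(x,y)}\psi\,ds\le f(y)-f(x)$. As $s$ has no atoms, $\psi s\le d^cf$ on $O$.

For the converse let $\theta=(1-Kh)^+$. Take $[x,y]\subset I$ and a partition $\pi=\{x_i\}$ of $[x,y]$. On $(x_{i-1},x_i]$ we have $Kh=Kh^{x_{i-1}}+Kh^{x_{i-1},x_i}$, and the first term is non-increasing there. Put $\theta_\pi=(1-Kh^{x_{i-1}})^+$ on this cell. Then $\theta_\pi\ge\theta$, and $\theta_\pi1_{(x,y)}$ equals its lower semicontinuous envelope outside a countable set. Since $df_n\to df$ weakly,
\begin{align*}
\int_x^y\theta\,d^cf\le\liminf_n\int_x^y\theta_\pi\,df_n.
\end{align*}
By \eqref{fub} and \eqref{mesh},
\begin{align*}
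\int_x^y(\theta_\pi-\theta)df_n\le\sum_i\int Kh^{x_{i-1},x_i}df_n^{x_{i-1},x_i}\le2\Big(M\sum_iN(h^{x_{i-1},x_i})\Big)^{1/2},
\end{align*}
which tends to $0$ with $|\pi|$, uniformly in $n$. Moreover $\int_x^y\theta\,df_n\to\int_x^y\theta\psi\,ds$, because $\theta1_I\le1_O$. Thus $\theta\,d^cf\le\theta\psi s$ on $I$, and so $d^cf\le\psi s$ on $O$.

We conclude that $Df=\psi$, so the whole sequence $Df_n$ converges weakly to $Df$. Together with Fatou's lemma for $N$, this gives $\cE(f)\le M$.

$ii)$ In the general case we note two facts. Monotone functions converge pointwise to $f$ as soon as they do so on a countable dense set containing the discontinuities of $f$. The weak topology is metrizable on balls of $L^2(s)$. Hence by $i)$ and a diagonal choice there are $g_n\in\cF(b,a)$ with $\cE(g_n)\le M$, $g_n\to f$ pointwise and $Dg_n-Df_n\to0$ weakly. Applying $i)$ to $g_n$, we get the first three assertions. Finally, the functions
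\begin{align*}
(u,v)\mapsto\frac{1}{g(u)-g(v)}\int_v^u(f_n(x)-f_n(v))dg(x)\qquad(0/0=0)
\end{align*}
converge pointwise and are bounded in $L^2(J)$. So they converge weakly, and \eqref{fub} gives $\int Kf_n\,dg\to\int Kf\,dg$.
\end{proof}

Where the resistance does not vanish, the equation holds pointwise in the following sense.

\begin{Lem}\label{Edge}
Assume (S2). Let $b<a\le a_0$, and let $f\in\cM$ satisfy $\cE(f)<\infty$ and $Df+Kf=1$ q.e.\ on $(b,a)$. Then
\begin{align}
\int_{\{v\le z<u\}}(f(z+)-f(v))dJ&=1\qquad\text{if }z\in[b,a)\text{ and }R(z+)>0,\label{right}\\
\int_{\{v<z\le u\}}(f(z-)-f(v))dJ&=1\qquad\text{if }z\in(b,a]\text{ and }R(z-)>0.\label{left}
\end{align}
\end{Lem}
\begin{proof}
$i)$ If $R(z+)>0$, there are $t_n\downarrow z$ and $g_n\in\cF(z,t_n)$ with $g_n(t_n)=1$ and bounded energies. On $[b_0,t_n]$ we have $f=f\wedge f(z+)+r_n$, where $r_n=(f^{t_n}-f(z+))^+$. By dominated convergence $\cE(r_n)\to0$, so $A(r_n,g_n)\to0$ by \eqref{sector}. Therefore
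\begin{align*}
1=A(f,g_n)=\int dg_n(x)\int_{\{v\le z,\,u\ge x\}}(f(z+)-f(v))dJ+o(1),
\end{align*}
and \eqref{right} follows by monotone convergence.

$ii)$ If $R(z-)>0$, there are $t_n\uparrow z$ and $g_n\in\cF$ with energies bounded by some $M$, such that $dg_n$ is a probability measure on $(t_n,z)$. Fix $t\in(b,z)$. On $[b_0,z)$ we have $f=f^t+r_t$, where $r_t=(f\wedge f(z-)-f(t))^+$. Letting $n\to\infty$ in $A(f,g_n)=1$ and using \eqref{Jfin} and \eqref{sector}, we get
\begin{align*}
\Big|1-\int_{\{v<t,\,u\ge z\}}(f(t)-f(v))dJ\Big|\le2\sqrt{M\cE(r_t)}.
\end{align*}
As $t\uparrow z$ we have $\cE(r_t)\to0$, and we obtain \eqref{left}.
\end{proof}

We call $f$ a \emph{weak solution on $(b,a)$} if $f\in\cB_M(b,a)$ for some $M$, $Kf\le1$ on $(b,a]$, and $A(f,g)=g(a)$ for all $g\in\cF(b,a)$. In the rest of this section the triple is admissible.

\begin{Lem}\label{Reg}
A weak solution $f$ on $(b,a)$ is continuous on $(b,a]$, and $f(b+)=\ell(b)$.
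\end{Lem}
\begin{proof}
By \eqref{incr}, $f(z\pm)=f(z)$ whenever $R(z\pm)=0$. If $z\in(b,a]$ and $R(z-)>0$, then \eqref{left} shows that $J(v<z\le u)>0$, and comparison with $Kf(z)\le1$ gives $f(z)=f(z-)$. If $z\in(b,a)$ and $R(z+)>0$, then (S3) and \eqref{left} give $\int_{\{v\le z<u\}}(f(z)-f(v))dJ=1$. Comparison with \eqref{right} gives $f(z+)=f(z)$. If $R(b+)>0$, then \eqref{right} reads $f(b+)J(v\le b<u)=1$.
\end{proof}

\begin{Lem}\label{Comp}
Let $w=f_1-f_2$, where $f_1,f_2\in\cM$ have finite energy. Suppose that $w\ge0$ on $[b_0,y]$, that $w$ is continuous on $(y,a]$ with $w(y+)\ge0$, and that $Dw+Kw\ge0$ q.e.\ on $(y,a)$. Then $w\ge0$ on $[b_0,a]$.
\end{Lem}
\begin{proof}
The function $g(x)=\sup_{z\le x\wedge a}(-w(z))^+$ is continuous, and $dg$ is carried by $Z=\{x\in(y,a):w(x)+g(x)=0\}$. The Stieltjes measure of a continuous function of bounded variation vanishes on each level set of that function. Hence $dg=-1_Zdw\le d^cf_2$. It follows that $g\in\cF(y,a)$ and that $Dw=-Dg$ holds $dg$-a.e. For $x\in Z$ and $v<x$ we have $w(x)-w(v)\le-(g(x)-g(v))$, so $Kw\le-Kg$ holds $dg$-a.e. Thus $0\le\int(Dw+Kw)dg\le-\cE(g)$. Since $R(y,a)<\infty$, we get $g=0$.
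\end{proof}

\begin{Thm}\label{Scale}
The equation \eqref{volt} has a unique solution $f_b=W(\cdot,b)$ in the class described in Theorem \ref{Main}. It has the following properties.
\begin{itemize}
\item[(a)] $f_b^a$ is the only weak solution on $(b,a)$. It belongs to $\cB_{R(b,a)}(b,a)$ and satisfies $\cE(f^a_b)\le W(a,b)$. The estimate \eqref{bound} holds.
\item[(b)] $W(x,\cdot)$ is right-continuous.
\item[(c)] $W(a,y)\le W(a,b)\le W(a,y)+W(y,b)$ for $b<y<a$.
\item[(d)] Let $\nu$ be a finite measure on $[b,a)$ with no atom in $\{z:R(z+)>0\}$. Then $F=\int f_y^a\,\nu(dy)$ belongs to $\cF(b,a)$, and $DF(x)+KF(x)=\nu([b,x))$ q.e.\ on $(b,a)$.
\end{itemize}
\end{Thm}
\begin{proof}
$i)$ We construct a weak solution on $(b,a)$. Write $R=R(b,a)$. The set $\cF(b,a)$ embeds in the separable space $C([b,a])\times L^2(s)\times L^2(J)$. So it contains a sequence $\{g_i\}$ which is dense for simultaneous convergence in the uniform norm and in energy. Put $\lambda_n=\sum_{i\le n}dg_i$ and $r_n=\sum_{i\le n}Dg_i$, and choose $\eps_n>0$ with $\eps_n\lambda_n(\bT)\to0$. For $\phi$ in the closed convex set $\{0\le\phi\le1/\eps_n\}$ of $L^2(\lambda_n)$, let $h_\phi$ be the distribution function of $\phi\lambda_n$. Consider the map
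\begin{align*}
\phi\mapsto\frac{(1-Kh_\phi)^+}{\eps_n+r_n}
\end{align*}
of this set into itself. We have
\begin{align*}
Kh_\phi(x)=\int_{(b,x)}J(v<y,\ u\ge x)\phi(y)\lambda_n(dy),
\end{align*}
and $Kh_1<\infty$ $\lambda_n$-a.e.\ by \eqref{sector}. Hence the map takes weakly convergent sequences to boundedly a.e.\ convergent ones. It is therefore continuous and compact, and Schauder's theorem gives a fixed point $\phi_n$.

Put $p_n=h_{\phi_n}$. Then $Kp_n<1$ holds $dp_n$-a.e., so $Kp_n\le1$ everywhere by Lemma \ref{MP}. Thus
\begin{align*}
\eps_n\phi_n+Dp_n+Kp_n=1\qquad\lambda_n\text{-a.e.}
\end{align*}
Integration against $dp_n$ gives $\eps_n\int\phi_n^2d\lambda_n+\cE(p_n)=p_n(a)$. Since $p_n(a)^2\le R\,\cE(p_n)$, we get $\cE(p_n)\le p_n(a)\le R$. Integration against $dg_i$ gives, for $i\le n$,
\begin{align*}
0\le g_i(a)-A(p_n,g_i)\le\eps_n\int\phi_n\,d\lambda_n\le(\eps_n\lambda_n(\bT)R)^{1/2}.
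\end{align*}
By Helly's theorem a subsequence of $p_n$ converges pointwise to some $f\in\cB_R(b,a)$. Fatou's lemma gives $Kf\le1$. Lemma \ref{Closed} gives $\cE(f)\le f(a)\le R$ and $A(f,g_i)=g_i(a)$ for all $i$.

Let $g_{i_j}\to g\in\cF(b,a)$ uniformly and in energy. The functions $\int_v^u(f(x)-f(v))dg_{i_j}(x)/(f(u)-f(v))$ converge pointwise and are bounded in $L^2(J)$. As in Lemma \ref{Closed}, $A(f,g_{i_j})\to A(f,g)$. So $f$ is a weak solution. By \eqref{sector}, $g(a)^2\le4f(a)\cE(g)$ for all $g\in\cF(b,a)$, which means that $R\le4f(a)$.

Lemmas \ref{Reg} and \ref{Comp} show that the weak solutions are unique and are consistent as $a$ varies. Hence they define a solution of \eqref{volt}, which is unique by Lemma \ref{Comp}. This proves (a).

$ii)$ Let $y_n\downarrow y<a$. We have $A(f^a_{y_n},g)=g(a)-g(y_n)$ for $g\in\cF(y,a)$. By Lemma \ref{Closed} and Fatou's lemma, every subsequential pointwise limit of $f^a_{y_n}$ is a weak solution on $(y,a)$. So it equals $f_y^a$, and (b) follows.

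$iii)$ We have $W(y,b)\ge\ell(y)$, by \eqref{right} for $f_b^a$ at $z=y$. Thus Lemma \ref{Comp} applies to $f^a_b-f^a_y$. It also applies to $w=f^a_y+f_b^y-f^a_b$, for which $Dw+Kw=Kf_b^y\ge0$ q.e.\ on $(y,a)$. This proves (c).

$iv)$ The function $F$ is continuous by dominated convergence, since $f_y$ can jump only at $y$, and only if $R(y+)>0$. Take partitions of $[b,a]$ with mesh tending to $0$, and obtain $\nu_n$ by moving the mass of each $[x_{i-1},x_i)$ to $x_i$. The functions $F_n=\int f^a_y\nu_n(dy)$ lie in $\cB_M(b,a)$ with $M=\nu([b,a))^2R$, and $F_n\to F$ pointwise by (b). Lemma \ref{Closed} gives $\cE(F)\le M$ and $A(F,g)=\int(g(a)-g(y))\nu(dy)$ for $g\in\cF(b,a)$. This is (d).
\end{proof}

\section{The triple of a process}\label{Nec}

In this section $X\in\cX$ is given, and we prove Theorem \ref{Main} (ii). The identity \eqref{exit} fixes $W(x,y)$ only up to a factor depending on $y$. In \cite{Nob1} this factor is set by the normalization of the local times. We need the following particular choice.

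\begin{Lem}\label{Gauge}
We have $\sup_x\bE_x[\tau_{b,a}^2]<\infty$. There is a function $W$ which is positive for $x>y$, vanishes for $x\le y$, satisfies \eqref{exit}, and has the property
\begin{align}
\lim_{a\uparrow a_0}W(a,y)/W(a,b)=1\qquad\text{for all }y,b.\label{ratio}
\end{align}
The function $W(\cdot,y)$ is non-decreasing and continuous on $(y,a_0)$, and $W(x,\cdot)$ is non-increasing and right-continuous.
\end{Lem}
\begin{proof}
For $x\in(b,a)$ and large $t$ we have $\bP_x(T^+_a\le t)\ge\bP_b(T^+_a\le t)>0$. So $\tau_{b,a}$ has an exponential tail, uniformly in $x$.

For $y<x\le a$ put $e_a(x,y)=\bP_x(T^+_a<T^-_y)$. A path from $x$ to $a$ makes finitely many returns to $x$ from $(b_0,y]$, and after the last one it goes to $a$ without entering $(b_0,y]$. Hence $e_a(x,y)>0$ by (A1) and the strong Markov property. The strong Markov property also gives, for $b<y<x\le x'\le a$,
\begin{align}
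e_a(x,y)=e_{x'}(x,y)e_a(x',y),\qquad1-\rho(b,y,x)\le\frac{e_a(x,y)}{e_a(x,b)}\le1.\label{harn}
\end{align}
By the first identity the ratio is non-increasing in $a$, and by (A2) its limit is positive. So for fixed $y^\circ<x^\circ$ the limit
\begin{align*}
W(x,y)=\lim_{a\uparrow a_0}\frac{e_a(x,y)}{e_a(x^\circ,y^\circ)},\qquad x>y,
\end{align*}
exists in $(0,\infty)$. Monotonicity and \eqref{exit} are clear. Since $W(a,y)=W(x,y)/e_a(x,y)$, we get \eqref{ratio}.

Left-continuity in $x$ follows from \eqref{exit} and \eqref{qlc}. Let $S=\inf\{t:X_t>x\}$. Under $\bP_x$ we have $X_S=x$ on $\{S<\infty\}$, and the path exceeds $x$ immediately after $S$. So (A1) and the strong Markov property give $\bP_x(S=0)=1$. Thus $T^+_{x+\eps}\downarrow0$ under $\bP_x$, which gives right-continuity in $x$.

For right-continuity in $y$ it suffices, by \eqref{harn}, to show that $\rho(b,y,x)\to0$ as $y\downarrow b$. Fix $y'\in(b,x)$. By (A2) there are a.s.\ finitely many returns to $x$ from $(b,y']$ before $T^-_b$. Suppose that the event defining $\rho(b,y,x)$ occurs for all $y\in(b,y')$. Then all the times $T^-_y$ precede the last of these returns, which precedes $T^-_b$. By \eqref{qlc} this has probability zero.
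\end{proof}

\begin{Lem}\label{Revuz}
Let $\Lambda$ be a non-decreasing functional, defined and additive up to each $\tau_{b,a}$, with $\sup_x\bE_x[\Lambda_{\tau_{b,a}}]<\infty$. Suppose that $\Lambda$ is continuous, or that it increases only at jumps of $X$. Then there is a unique Radon measure $\nu_\Lambda$ on $\bT$ such that, for all $b<x<a$ and Borel sets $B$,
\begin{align}
\bE_x\Big[\int_{(0,\tau_{b,a}]}1_B(X_{t-})d\Lambda_t\Big]=\int_{B\cap(b,a)}G_{b,a}(x,y)\nu_\Lambda(dy).\label{revuz}
\end{align}
\end{Lem}
\begin{proof}
$i)$ Fix $b<a$. Denote the left side by $\Gamma(x,B)$ and put $e(x)=W(x,b)/W(a,b)$. Both vanish for $x\le b$. By the remark after \eqref{qlc}, $d\Lambda$ does not charge the times $t\le T^-_y\wedge\tau_{b,a}$ with $X_{t-}\le y$, nor the times $t\le T^+_y\wedge\tau_{b,a}$ with $X_{t-}\ge y$. In particular $\Gamma(x,\cdot)$ is carried by $(b,a)$.

Let $B\subset[y,y']\subset(b,a)$. By the strong Markov property at the upward passage times, $\Gamma(x,B)/e(x)$ is non-increasing in $x\in(b,a)$ and constant on $(b,y]$. Call this constant $n(B)$. This defines a Radon measure $n$ on $(b,a)$, and $\Gamma(\cdot,B)\le n(B)e$ with equality on $[b_0,y]$. Now fix $x$ and put
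\begin{align*}
p(y)=\bE_x[e(X_{T^-_y});T^-_y<T^+_a]=\bP_x(T^-_y<T^+_a<T^-_b)=\frac{G_{b,a}(x,y)}{W(a,y)}.
\end{align*}
The strong Markov property at $T^-_y$ and at $T^-_{y'}$ gives
\begin{align*}
n(B)p(y)\le\Gamma(x,B)=\bE_x[\Gamma(X_{T^-_{y'}},B);T^-_{y'}<T^+_a]\le n(B)p(y').
\end{align*}
Since $p$ is monotone, we can split $(b,a)$ into finitely many intervals, possibly degenerate, on each of which $p$ varies by less than $\eps$. It follows that $\Gamma(x,dy)=p(y)n(dy)$. So \eqref{revuz} holds for this interval with $\nu=n/W(a,\cdot)$. This measure is unique because $G_{b,a}(x,y)>0$ for $x\le y<a$.

$ii)$ Let $\Gamma'$ and $\nu'$ belong to a larger interval $(b',a')$. For $x\le a$ we have $\Gamma'(x,B)=cW(x,b')-\int_BW(x,y)\nu'(dy)$, where $c$ does not depend on $x$. With $\tau=\tau_{b,a}$ and $x,y\in(b,a)$, \eqref{exit} gives
\begin{align*}
\bE_x[W(X_\tau,b')]=W(x,b'),\qquad\bE_x[W(X_\tau,y)]=e(x)W(a,y).
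\end{align*}
Hence $\Gamma(x,B)=\Gamma'(x,B)-\bE_x[\Gamma'(X_\tau,B)]=\int_BG_{b,a}(x,y)\nu'(dy)$. So $\nu=\nu'$ on $(b,a)$.
\end{proof}

Let $m$ be the measure of $\Lambda_t=t$. Then $(W,m)$ is a scale pair, and $m$ has full support because $\bE_x[\tau_{b,a}]>0$. Letting $\eps\downarrow0$ in $\bE_z[\tau_{b,z+\eps}]\ge G_{b,z+\eps}(z,z)m(\{z\})$, we get
\begin{align}
W(z+,z)\,m(\{z\})=0.\label{atom}
\end{align}

Next let $B$ be a Borel subset of $\{v\le y,\ y'\le u<a_0\}$, where $y<y'$, and let $\Lambda^B$ count the times with $(X_{t-},X_t)\in B$. Between two of these times $X$ climbs through a fixed point $y''\in(y,y')$. If $y''<a$, it then reaches $a$ before $T_y^-$ with probability $e_a(y'',y)>0$. So $\Lambda^B_{\tau_{b,a}}$ has a geometric tail. The formula $J^\circ(B)=\nu_{\Lambda^B}(\bT)$ defines a $\sigma$-finite measure on $\{u<a_0\}$ for which \eqref{jump} holds. We put
\begin{align*}
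J=J^\circ+\kappa\,\delta_{(a_0,b_0)},\qquad\kappa=\lim_{a\uparrow a_0}1/W(a,y).
\end{align*}
By \eqref{ratio}, $\kappa\in[0,\infty)$ does not depend on $y$. We define $K$ by this $J$.

Let $F=F_\varphi$. It is continuous by \eqref{atom}. If $b$ lies below the support of $\varphi$, then \eqref{exit} and \eqref{green} give $\bE_x[F(X_\tau)]=F(x)+\bE_x[\int_0^\tau\varphi(X_t)dt]$ for $\tau=\tau_{b,a}$. Hence $F(X_{t\wedge\tau})-\int_0^{t\wedge\tau}\varphi(X_r)dr$ is a square integrable martingale, and by stopping this is true for every $b$. The process $[F(X)]^c$ has an additive version which does not depend on the starting point \cite{CJPS}. Let $\mu_\varphi$ be its measure given by Lemma \ref{Revuz}.

\begin{Lem}\label{Ito}
The function $\theta_\varphi=k_\varphi-KF_\varphi$ is non-negative on $\bT$, and $\mu_\varphi=2\theta_\varphi\,dF_\varphi$. For any two functions $\varphi$ and $\psi$ as above,
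\begin{align}
\theta_\varphi\,dF_\psi=\theta_\psi\,dF_\varphi.\label{rank}
\end{align}
\end{Lem}
\begin{proof}
$i)$ Write $F=F_\varphi$. Let $\chi\ge0$ be continuous with compact support in $(0,F(a_0-))$, and put $\Phi(r)=-\int_0^\infty(p\wedge r)\chi(p)dp$. Then $\Phi(0)=0$ and $\Phi''=\chi$. By Taylor's formula,
\begin{align*}
\beta(u,v)&:=\Phi(F(v))-\Phi(F(u))-\Phi'(F(u))(F(v)-F(u))\\
&=\int_v^u(F(x)-F(v))\chi(F(x))dF(x).
\end{align*}
Take $b<z$ below the support of $\varphi$. We apply It\^o's formula to $\Phi(F(X))$ up to $\tau_{b,a}$ and take the expectation under $\bP_z$. All the integrands vanish when $X_{t-}\le z$, and $G_{b,a}(z,y)=W(a,y)W(z,b)/W(a,b)$ for $y\ge z$. After cancelling the factor $W(z,b)/W(a,b)$ we get
\begin{align*}
\Phi(F(a))=\int_{(z,a)}W(a,\cdot)\Big(\Phi'(F)\varphi\,dm+\frac12\chi(F)d\mu_\varphi\Big)+\int_{\{z<u<a\}}W(a,u)\beta(u,v)dJ^\circ.
\end{align*}
For large $a$ the left side is $-\int F\chi(F)dF$. Divide by $W(a,z)$ and let $a\uparrow a_0$. The weights $W(a,\cdot)/W(a,z)$ are at most $1$ and tend to $1$. Each of the three integrands has constant sign, so each integral converges to the integral without the weight. By Fubini's theorem $\int\Phi'(F)\varphi\,dm=-\int k_\varphi\chi(F)dF$, and $\int\beta\,dJ^\circ=\int(KF-\kappa F)\chi(F)dF$. We arrive at
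\begin{align*}
\frac12\int\chi(F)d\mu_\varphi+\int\chi(F)KF\,dF=\int\chi(F)k_\varphi\,dF.
\end{align*}
By the occupation density formula for the semimartingale $F(X)$ (see \cite[Section IV.7]{Pro}), $\mu_\varphi$ charges no level set of $F$. Neither does $dF$, and $F$ is injective outside countably many level sets. Hence $\frac12\mu_\varphi+KF\,dF=k_\varphi\,dF$. In particular $KF\le k_\varphi$ holds $dF$-a.e., and so everywhere by Lemma \ref{MP} applied to each $F^a$.

$ii)$ Let $\xi$ and $\eta$ be the densities of $dF_\varphi$ and $dF_\psi$ with respect to $\lambda=dF_\varphi+dF_\psi$. For $t\ge0$, the measure of $[(F_\varphi+tF_\psi)(X)]^c$ is $2(\theta_\varphi+t\theta_\psi)(\xi+t\eta)\lambda$ by $i)$. By the parallelogram identity for quadratic variations, the same is true for $t<0$. Thus $\lambda$-a.e.\ the polynomial $(\theta_\varphi+t\theta_\psi)(\xi+t\eta)$ is non-negative for all rational $t$. Its discriminant is $(\theta_\varphi\eta-\theta_\psi\xi)^2$, which must therefore vanish.
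\end{proof}

\begin{proof}[Proof of Theorem \ref{Main} (ii)]
Let $\{I_n\}$ be the open intervals with rational end points in $\bT$. Write $F_n$, $k_n$ and $\theta_n$ for the functions associated with $\varphi=1_{I_n}/m(I_n)$. Put
\begin{align*}
C=\bigcup_n\{\theta_n>0\},\qquad s=\theta_n^{-1}dF_n\quad\text{on }\{\theta_n>0\}.
\end{align*}
By \eqref{rank} this definition is consistent, and $DF_n=\theta_n$. Hence $DF_n+KF_n=k_n$, and \eqref{fub} gives
\begin{align}
\cE(F^a_n)=\int k_n\,dF^a_n\le F_n(a).\label{enF}
\end{align}

Since $k_n$ is non-decreasing and left-continuous, $\{\theta_n>0\}$ is the union of the sets $\{x\in(t,t'):K(F_n^{t'}/r)(x)<1\}$ over rational $t<t'$ in $\bT$ and rational $r\in(0,k_n(t))$. On such a set $\theta_n\ge k_n(t)-r$, so it has finite $s$-measure. This proves (S1).

Fix $b<a$ and choose $I_{n_j}\subset(b,b+1/j)$. By Lemma \ref{Gauge}, $F^a_{n_j}$ converges pointwise to $f=W(\cdot\wedge a,b)$. By \eqref{enF} we have $R(b,a)\ge W(a,b)$. By \eqref{enF}, Lemma \ref{Closed} and Fatou's lemma, $f$ is a weak solution on $(b,a)$ with $\cE(f)\le W(a,b)$. Then \eqref{sector} gives $R(b,a)\le4W(a,b)$. This proves (S2). It also gives $R(a_0-)\ge1/\kappa$, and hence (S4).

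Suppose that $R(z+)>0$. By \eqref{right} with $b=z$ we have $W(z+,z)J(v\le z<u)=1$. So $W(z+,z)>0$, and $m(\{z\})=0$ by \eqref{atom}. For $b<z<a$ the function $f$ is continuous at $z$, and \eqref{right} gives
\begin{align*}
\int_{\{v<z<u\}}(f(z)-f(v))dJ=1\ge Kf(z).
\end{align*}
It follows that $J(u=z,\ v\le b)=0$, and that $R(b,z)\ge W(z,b)\ge1/J(v<z<u)\ge W(z+,z)$. Letting $b\uparrow z$, we get (S3).

Thus the triple is normalized. By Theorem \ref{Scale} (a), $W$ is the solution of \eqref{volt} for this triple.
\end{proof}

\section{Construction of the process}\label{Suf}

Let $(s,J,m)$ be admissible, and let $W$ be given by Theorem \ref{Scale}. We first fix $b<a$. For bounded Borel $\varphi$ on $[b,a)$, of any sign, put
\begin{align*}
V\varphi(x)=\int_{[b,a)}(W(a,y)-W(x,y))\varphi(y)m(dy)=F_\varphi(a)-F_\varphi(x),\qquad x\in[b,a].
\end{align*}
This is a bounded positive kernel. By (S3) and Theorem \ref{Scale} (d), $V\varphi$ belongs to the space $C_0$ of continuous functions on $[b,a]$ which vanish at $a$.

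\begin{Lem}\label{Feller}
$V$ is the potential kernel of a Feller process $Y$ on $[b,a)$ with cemetery $a$.
\end{Lem}
\begin{proof}
$i)$ Let $c\ge0$. Put $\xi=V\varphi$, extended by constants outside $[b,a]$, and $w=(\xi-c)^+$. We have $dw=1_{\{\xi>c\}}d\xi$ and $|dw|\le dF^a_{|\varphi|}$. So we may integrate against $dw$ the identity $D\xi(x)+K\xi(x)=-\int_{[b,x)}\varphi\,dm$ of Theorem \ref{Scale} (d). Since $w(a)=0$, we obtain
\begin{align}
\int_{[b,a)}\varphi w\,dm=\int_{C\cap\{\xi>c\}}(D\xi)^2ds+\int J(du,dv)\int_{\xi(v)}^{\xi(u)}(r-\xi(v))1_{\{r>c\}}dr\ge0.\label{trunc}
\end{align}
Note that the oriented inner integral is non-negative for either order of $\xi(v)$ and $\xi(u)$.

Suppose that $V\varphi\le c$ on $\{\varphi>0\}$. On the relatively open set $\{V(\varphi-\eps)>c\}$ we have $\varphi-\eps\le-\eps$. By \eqref{trunc} for $\varphi-\eps$ this set is $m$-null, and hence empty. Letting $\eps\downarrow0$, we get $V\varphi\le c$ everywhere. This is the complete maximum principle. By Hunt's theorem for bounded kernels \cite[Chapter X]{Mey}, there is a sub-Markov resolvent $\{U_\alpha\}_{\alpha>0}$ with
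\begin{align*}
V=U_\alpha+\alpha U_\alpha V=U_\alpha+\alpha VU_\alpha.
\end{align*}
In particular $U_\alpha$ maps $C_0$ into itself, and $U_\alpha\to V$ as $\alpha\downarrow0$.

$ii)$ Fix $x\in[b,a)$. Complete $\alpha U_\alpha(x,\cdot)$ to a probability measure by a mass at $a$, and let $\gamma$ be a weak limit point as $\alpha\to\infty$. Since $\alpha U_\alpha V\varphi\to V\varphi$, we have
\begin{align*}
\int W(z,y)\gamma(dz)=W(x,y)
\end{align*}
for $m$-a.e.\ $y\in[b,a)$. By Theorem \ref{Scale} (b) and (c) this holds for all $y\in[b,a)$. The choice $y=x$ shows that $\gamma((x,a])=0$. The choice $y<x$ then shows that $\gamma([b,y])=0$. So $\gamma=\delta_x$, and $\alpha U_\alpha f\to f$ boundedly and pointwise for $f\in C_0$. The range of the resolvent is therefore weakly dense, and hence dense, in $C_0$. The Hille--Yosida theorem completes the proof.
\end{proof}

\begin{Lem}\label{Ident}
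The process $Y$ has no positive jumps in $[b,a]$. It satisfies \eqref{exit} and \eqref{green} on every interval $(b',a')\subset(b,a)$.
\end{Lem}
\begin{proof}
The lifetime of $Y$ has finite mean. With $\varphi(a)=0$, the process $F_\varphi(Y_t)-\int_0^t\varphi(Y_r)dr$ is a uniformly integrable martingale. For $x\le z<a$ and $\varphi=1_{(z,a)}$ we get $\bE_x[F_\varphi(Y_{T^+_z})]=0$. Since $F_\varphi>0$ on $(z,a]$, we have $Y_{T^+_z}=z$. Applying this with rational $z$ after all rational times, we see that $Y$ has no positive jumps.

Let $x\in(b',a')$ and $\tau=\tau_{b',a'}$. Let $\varphi_n$ be the indicator of $(b',b'+1/n)$ divided by the $m$-measure of this interval. Then $F_{\varphi_n}\to W(\cdot,b')$ pointwise. Optional stopping at $\tau_{b'+\eps,a'}$ and at $\tau$ gives, for $1/n<\eps<x-b'$,
\begin{align*}
F_{\varphi_n}(a')\bP_x(T^+_{a'}<T^-_{b'+\eps})\le F_{\varphi_n}(x)\le F_{\varphi_n}(a')\bP_x(T^+_{a'}<T^-_{b'}).
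\end{align*}
Let $n\to\infty$ and then $\eps\downarrow0$. By \eqref{qlc} for $Y$ we obtain \eqref{exit}. If $\varphi$ vanishes outside $(b',a')$, then
\begin{align*}
\bE_x\Big[\int_0^\tau\varphi(Y_t)dt\Big]=\bE_x[F_\varphi(Y_\tau)]-F_\varphi(x)=\frac{W(x,b')}{W(a',b')}F_\varphi(a')-F_\varphi(x),
\end{align*}
which is \eqref{green}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main} (i)]
In view of Theorem \ref{Scale}, only the existence of the process remains. Let $b_n\downarrow b_0$ and $a_n\uparrow a_0$ strictly, for $n\ge1$. Let $Y^n$ be the process of Lemma \ref{Feller} on $[b_n,a_n)$, and let $X^n$ be $Y^n$ killed at $\tau_n=\tau_{b_n,a_n}$. By Lemma \ref{Ident}, $X^{n+1}$ killed at $\tau_n$ has the same bounded potential kernel as $X^n$, and hence the same law. Kolmogorov's extension theorem gives a process $X$ with lifetime $\zeta=\sup_n\tau_n$ which agrees with $X^n$ before $\tau_n$. On $[0,\zeta)=\bigcup_n[0,\tau_n)$ it inherits c\`adl\`ag paths, the strong Markov property, quasi-left-continuity and the absence of positive jumps. It has the scale pair $(W,m)$, and so (A1) holds.

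We check the Hunt property at $\zeta<\infty$. If $\tau_n=\zeta$ for some $n$, then $\zeta$ is a time at which $Y^{n+1}$ jumps from $[b_n,a_n]$ to $b_{n+1}$, and the property is inherited from $Y^{n+1}$. Suppose that $\tau_n<\zeta$ for all $n$. The durations of successive passages from $x$ to $x'>x$ are i.i.d.\ and positive, so only finitely many are completed before $\zeta$. Hence $X_{\zeta-}$ exists in $[b_0,a_0]$. It is an end point, because $X_{\tau_n}\notin(b_n,a_n)$. Thus $X$ reaches $\partial$ continuously.

Finally, suppose that $\rho(b,y,x)=1$. Under $\bP_x$ there are then infinitely many i.i.d.\ cycles before $T^-_b$, and each reaches a given $a>x$ with positive probability. So $W(a,b)=W(x,b)$ by \eqref{exit}. By Theorem \ref{Scale} (c), $\bP_x(T^+_a<T^-_y)\ge W(x,y)/W(x,b)$ for all $a>x$. But $\rho(b,y,x)=1$ implies $T^-_y<\zeta$ a.s., so this probability tends to $0$ as $a\uparrow a_0$. This contradiction proves (A2).
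\end{proof}

\section{Uniqueness of the triple}\label{Uni}

We show how to recover $J$ and $Q$ from the scale function.

\begin{Lem}\label{RecJ}
If two admissible triples have the same function $W$, then $J=J'$.
\end{Lem}
\begin{proof}
By \eqref{bound}, the set $\{z:R(z+)>0\}$ is the same for both triples. Fix $b<y<a$. For $x>y$ the function
\begin{align*}
Kf_b^y(x)=\int_{\{v<y,\,u\ge x\}}(W(y,b)-W(v,b))dJ
\end{align*}
is non-increasing and left-continuous, and it is at most $Kf_b(x)\le1$. So $1-Kf_b^y(x)=H([y,x))$ for a finite measure $H$. If $R(z+)>0$, then $H(\{z\})=0$. This follows from (S3) for $z>y$ and from \eqref{right} for $z=y$. We have $(D+K)f_b^{y,a}=1-Kf^y_b$ q.e.\ on $(y,a)$. Hence Theorem \ref{Scale} (d) and Lemma \ref{Comp} give
\begin{align*}
f_b^{y,a}=\int_{[y,a)}f_z^a\,H(dz).
\end{align*}
The same identity holds with the measure $H'$ defined by the second triple. We apply the operator $D+K$ of the first triple to both representations. By Theorem \ref{Scale} (d), $H([y,x))=H'([y,x))$ for q.e.\ $x\in(y,a)$. By (S2) this holds on a dense set, and so everywhere. Thus $Kf^y_b=K'f_b^y$ on $(y,a)$. Dividing by $W(y,b)$ and letting $y\downarrow b$, we get $J(v\le b,\ u\ge x)=J'(v\le b,\ u\ge x)$ for all $b<x$. These finite numbers determine the measures.
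\end{proof}

\begin{Lem}\label{RecQ}
Let the triple be admissible, and let $g=g^{b,a}\in\cM$ be continuous with $N(g)<\infty$. Then, along partitions $\pi=\{x_i\}$ of $[b,a]$,
\begin{align*}
Q(g)=\lim_{|\pi|\to0}S_\pi,\qquad S_\pi=\sum_i\frac{(g(x_i)-g(x_{i-1}))^2}{W(x_i,x_{i-1})}.
\end{align*}
\end{Lem}
\begin{proof}
Write $g_i=g^{x_{i-1},x_i}$, $\Delta_i=g_i(x_i)$ and $W_i=W(x_i,x_{i-1})$. If $Q(g)<\infty$, then Theorem \ref{Scale} (a) and \eqref{sector} give
\begin{align*}
\Delta_i=A(f^{x_i}_{x_{i-1}},g_i)\le\sqrt{W_i}\,\big(\sqrt{Q(g_i)}+2\sqrt{N(g_i)}\big).
\end{align*}
So $\sqrt{S_\pi}\le\sqrt{Q(g)}+2(\sum_iN(g_i))^{1/2}$, and $\limsup S_\pi\le Q(g)$ by \eqref{mesh}.

Conversely, let $S_\pi\to S<\infty$ along a sequence with $|\pi|\to0$. By \eqref{bound} there are $h_i\in\cF(x_{i-1},x_i)$ with $h_i(x_i)=\Delta_i$ and $\cE(h_i)\le(1+\eps)\Delta_i^2/W_i$. The function $g_\pi=\sum_ih_i$ converges uniformly to $g$, and $Q(g_\pi)\le(1+\eps)S_\pi$. The increment of $g_\pi$ over any interval is at most that of $g$ plus those of two of the $h_i$. Hence $N(g_\pi)\le3N(g)+3(1+\eps)S_\pi$. By Lemma \ref{Closed}, $Dg_\pi\to Dg$ weakly, and so $Q(g)\le(1+\eps)S$.
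\end{proof}

\begin{proof}[Proof of Theorem \ref{Main} (iii)]
Replacing $(s,J,m)$ by $(s/c,cJ,cm)$ multiplies $\cE$ by $c$ and divides $W$ by $c$. It does not change the process. The objects $\cF$, $R$, $\ell$ and $A(f_b^a,\cdot)$ depend only on $J$ and on the energies of continuous functions, as we see by polarization. This proves the ``if'' part.

For the converse, we first show that \eqref{ratio} holds for every normalized triple. If $W(a_0-,b)=\infty$ for some $b$, this follows from Theorem \ref{Scale} (c). Otherwise each $f_b$, extended continuously to $a_0$, lies in $\cM$ and has finite energy, by Theorem \ref{Scale} (a) and Fatou's lemma. Then (S4) and \eqref{left} with $z=a_0$ give $W(a_0-,b)J(\{(a_0,b_0)\})=1$ for all $b$, and \eqref{ratio} follows.

Now let two normalized triples give the same process. By \eqref{exit}, $W'(x,y)/W(x,y)$ depends only on $y$, and by \eqref{ratio} it is constant. After rescaling we may assume that $W'=W$. Then $m'=m$ by \eqref{green}, $J'=J$ by Lemma \ref{RecJ}, and the energies agree by Lemma \ref{RecQ}.
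\end{proof}

\begin{proof}[Proof of Theorem \ref{Meaning}]
The identity $DF+KF=k_\varphi$ follows from Theorem \ref{Scale} (d). By Theorem \ref{Main} (iii), we may assume that $W$, $m$ and $J$ are those of Section \ref{Nec}. The martingale property and \eqref{jump} were proved there. Lemma \ref{Ito} gives $\mu_\varphi=2(k_\varphi-KF)dF=2(DF)^2s$, which is \eqref{qv}.
\end{proof}

\appendix
\section{Diffusions, L\'evy processes and a singular example}\label{Ex}

$i)$ Let $J=0$ and $C=\bT$, and let $s$ be a Radon measure with full support and no atoms. Then $W(a,b)=R(b,a)=s((b,a))$, and \eqref{canon} is Feller's operator. So the upper bound in \eqref{bound} is attained. The triple is normalized if and only if $s$ has infinite mass near $a_0$. Otherwise the normalized triple of the same diffusion records the escape to $a_0$ by an atom of $J$ at $(a_0,b_0)$.

$ii)$ Let $\bT=\bR$, and let
\begin{align*}
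\Psi(\lambda)=\delta\lambda+\frac{\sigma^2}{2}\lambda^2+\int_0^\infty(e^{-\lambda r}-1+\lambda r)\Pi(dr),\qquad\delta\ge0,
\end{align*}
be a Laplace exponent which is not identically zero. Let $m$ be the Lebesgue measure. Let $J$ be the image of $du\,\Pi(dr)$ under $(u,r)\mapsto(u,u-r)$, plus a mass $\delta$ at $(\infty,-\infty)$. Take $C=\bR$ and $s(dx)=2\sigma^{-2}dx$ if $\sigma>0$, and $C=\emptyset$ if $\sigma=0$. Condition (S1) is trivial, (S2) is checked as in Corollary \ref{Rough} or as in $i)$, and (S3) follows from translation invariance. The equation \eqref{volt} implies that, for Lebesgue-a.e.\ $x>b$,
\begin{align*}
\frac{\sigma^2}{2}f'(x)+\delta f(x)+\int_0^\infty(f(x)-f(x-r))\Pi((r,\infty))dr=1.
\end{align*}
By translation invariance and Theorem \ref{Scale} (c), $f$ grows at most linearly. Taking Laplace transforms, we get $\int_0^\infty e^{-\lambda x}W(x,0)dx=1/\Psi(\lambda)$. So $W$ is the classical scale function, and the process is the L\'evy process with exponent $\Psi$.

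$iii)$ We show that open sets $C$ do not suffice for the classification. Let $\bT=\bR$, let $m$ be the Lebesgue measure, and let $J=(u-v)^{-1-\alpha}du\,dv$ with $1<\alpha<2$. For continuous $h$,
\begin{align*}
Kh(x)=\frac{1}{\alpha(\alpha-1)}\int_{-\infty}^x(x-y)^{1-\alpha}dh(y).
\end{align*}
Let $h_0$ be a multiple of $(x\wedge1+1)^+$ such that $Kh_0\ge1$ on $(0,1)$. Let $\{x_n\}_{n\ge1}$ be dense in $(0,1)$, and put $h_n(x)=r_n^{\alpha-1}h_0((x-x_n)/r_n)$. Then $Kh_n\ge1$ on $(x_n,x_n+r_n)$, and $N(h_n)=r_n^{\alpha-1}N(h_0)$. If the $r_n>0$ are small enough, then $h=\sum_{n\ge1}h_n$ is continuous, $N(h)<\infty$ and $\int_0^1Kh\,dx<1$. So
\begin{align*}
C=\{x\in(0,1):Kh(x)<1\}
\end{align*}
is nowhere dense and has positive Lebesgue measure. Let $s$ be the Lebesgue measure on $C$. Condition (S1) holds by construction, (S2) and (S3) hold as in Corollary \ref{Rough}, and (S4) holds by scaling.

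The resulting process has the jumps of the stable process and a Brownian component on $C$. No triple with an open set $C'$ is equivalent to this one in the sense of Theorem \ref{Main} (iii). Indeed, a non-empty $C'$ contains an interval $(b,a)$ disjoint from $C$, and $g(x)=(x\wedge a-b)^+$ has $Q(g)=0<Q'(g)$. If $C'$ is empty, the same function with $(b,a)=(0,1)$ has $Q(g)>0=Q'(g)$.

\end{document}
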